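\documentclass[hidelinks,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz-cd,hyperref,changepage}
\calclayout

\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem*{theoremmain*}{Theorem \ref{mainthm}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Tree modules and Kac polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{adjustwidth}{20pt}{20pt}
\small{\textsc{Abstract}: Kinser asked whether the number of indecomposable tree modules of a quiver, in a given dimension, is at least the value of the Kac polynomial at one. This would imply Ringel's conjecture that every root has a tree module. We prove the inequality for every quiver when each arrow has an end of dimension one or both ends of dimension two, and for the regular dimension vectors of a framed Euclidean quiver of type $D$ or $E$. Both classes contain infinitely many imaginary roots which are not Schur. We do not settle the general case.}
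\end{adjustwidth}

\section*{Contents}

\begin{itemize}[leftmargin=10pt]
\item[1] Introduction \dotfill \pageref{intro}
\item[2] Tree modules and Kac polynomials \dotfill \pageref{defs}
\item[3] Reduction to trees \dotfill \pageref{reduction}
\item[4] Stars \dotfill \pageref{stars}
\item[5] Vertices of dimension two \dotfill \pageref{two}
\item[6] Framed tubes \dotfill \pageref{tubes}
\item[7] The main theorem \dotfill \pageref{mainsect}
\item[8] Explicit computations \dotfill \pageref{explicit}
\item[{}]
\item[A] Substitution of tree modules \dotfill \pageref{subst}
\item[] References \dotfill \pageref{references}
\end{itemize}

\section{Introduction}\label{intro}

\subsection{} A quiver $Q$ with a dimension vector $d$ gives rise to two counting problems.
\begin{center}
\begin{tikzcd}[row sep=tiny]
 & A_d(q)=\#\{\text{absolutely indecomposables over }\mathbf{F}_q\}\\
(Q,d)\arrow[ru]\arrow[rd] & \\
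 & t_d=\#\{\text{indecomposable tree modules}\}
\end{tikzcd}
\end{center}
The first count is the \textit{Kac polynomial}. In the second, a \textit{tree module} is a representation with a basis in which the nonzero matrix entries form a tree. Its matrices are as sparse as those of an indecomposable can be.

\subsubsection{} Ringel \cite{R2} conjectured that $t_d\ge1$ for every positive root $d$, and that $t_d\ge 2$ if the root is imaginary. Kinser \cite{Ki} proposed the quantitative form
\begin{equation}\label{kinser}
t_d\ \ge\ A_d(1).
\end{equation}

\subsubsection{} Call $d$ \textit{lean} if every arrow of its support has an end of dimension one, or has both ends of dimension two. For instance, on any quiver, every dimension vector with entries at most two is lean. So is every dimension vector whose entries greater than one sit at pairwise nonadjacent vertices without loops, however large these entries are.

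\begin{theoremmain*} The inequality (\ref{kinser}) holds in the following cases.
\begin{enumerate}[label=\alph*)]
\item $Q$ is any quiver and $d$ is lean.
\item $Q$ is obtained from a quiver of type $\widetilde D$ or $\widetilde E$ by joining a new vertex $\infty$ to an extending vertex by one arrow, $d_\infty=1$, and the rest of $d$ is the dimension vector of a regular representation.
\end{enumerate}
\end{theoremmain*}

Both parts of Ringel's conjecture follow for these roots (Corollary \ref{ringel}). This is a partial result. For an arbitrary dimension vector we prove neither (\ref{kinser}) nor Ringel's conjecture.

\subsection{Four subspace example}\label{four} Take four lines in a plane, so that $d=(2;1,1,1,1)$. Such a representation is indecomposable when at least three of the lines are distinct. Over $\mathbf{F}_q$ there are $q-2$ configurations of four distinct lines, one for each cross ratio, and six in which exactly two lines agree. The last six are the tree modules, so
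$$A_d(q)\ =\ q+4,\qquad A_d(1)\ =\ 5,\qquad t_d\ =\ 6.$$

\subsubsection{} Normalise the first three lines to $\infty,0,1\in\mathbf{P}^1$ and let $y$ be the fourth. This normal form is a tree when $y=0$ or $\infty$. At $y=1$ the representation is again a tree module, but only in a different basis. Setting $q=1$ discards the whole family $y\in\mathbf{F}_q^\times$, and with it the sixth tree module.

\subsection{Torus localisation} The example suggests how to prove (\ref{kinser}). Partition the indecomposables into families parametrised by tori, in such a way that the families of dimension zero are tree modules. Only these contribute to $A_d(1)$.

\subsubsection{} If $Q$ has cycles, a torus acts by rescaling arrows, and its fixed points are representations of a covering quiver. This reduces the problem to quivers which are trees, where rescaling arrows no longer changes isomorphism classes. For lean dimension vectors on trees we construct the partition by hand.

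\subsubsection{} Case b) is treated differently. There $A_d(1)$ is the Euler characteristic of a Hilbert scheme of points, and we build more than that number of tree modules from triples of Young diagrams.

\subsection{History} Ringel proved in \cite{R2} that exceptional modules are tree modules. Tree modules exist for all roots of the generalised Kronecker quivers (\cite{W1}, \cite{R3}), and for the imaginary Schur roots and isotropic roots of acyclic quivers (\cite{W2}). Weist also gives recursive constructions, and the reduction of the existence question to trees, in \cite{W2} and \cite{W3}.

Less is known about (\ref{kinser}). Kinser \cite{Ki} verified it in several cases, including real Schur roots, real roots of Euclidean quivers and small dimensions for loop quivers. Franzen and Weist \cite{FW} proved it, with equality, whenever every root of the universal cover lying over $d$ is exceptional. Their hypothesis already fails in section \ref{four}. Kinser and Weist \cite{KW} constructed tree normal forms for further families, among them $(2;1,\dots,1)$ for subspace quivers and certain isotropic roots.

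Our theorem allows the cover to have non-Schur roots with arbitrarily many parameters. The normal forms in the proof adapt classical ones. Section \ref{stars} combines Kalman's decomposition of a linear system with Gaussian elimination, in the spirit of Deodhar's decompositions \cite{De}. The modules attached to hooks in section \ref{tubes} are modelled on Wilson's matrices for Calogero--Moser spaces \cite{Wi}.

\subsection{Summary of sections} \textbf{Section \ref{defs}} fixes notation, and \textbf{section \ref{reduction}} reduces the lean case to two kinds of tree. These are treated in \textbf{sections \ref{stars} and \ref{two}}. \textbf{Section \ref{tubes}} deals with framed Euclidean quivers.

\textbf{Section \ref{mainsect}} assembles the main theorem and \textbf{section \ref{explicit}} gives examples. \textbf{Appendix \ref{subst}} recalls how to substitute tree modules into one another.

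\section{Tree modules and Kac polynomials}\label{defs}

\subsection{} Let $k$ be an algebraically closed field and $Q$ a finite quiver, possibly with loops and oriented cycles. Representations are finite dimensional. Write $|d|=\sum d_i$, and call a vertex $i$ \textit{thin} if $d_i=1$. The Euler form and its symmetrisation are
$$\langle d,e\rangle\ =\ \sum_i d_ie_i-\sum_{a:i\to j}d_ie_j,\qquad (d,e)\ =\ \langle d,e\rangle+\langle e,d\rangle,$$
and $\alpha_i$ is the dimension vector of the simple representation at $i$.

\subsection{} Choose a basis of each space $M_i$ of a representation $M$. The \textit{coefficient quiver} has one vertex for each basis vector and one edge for each nonzero matrix entry. We call $M$ a \textbf{tree module} if this graph is a tree for some choice of bases. Let $t_d$ be the number of isomorphism classes of indecomposable tree modules over $k$ of dimension $d$.

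\subsubsection{}\label{entries} Every coefficient quiver of an indecomposable is connected. So an indecomposable given by matrices with $|d|-1$ nonzero entries is a tree module.

\subsection{}\label{kacfacts} Let $A_d(q)$ be the number of isomorphism classes of absolutely indecomposable representations of dimension $d$ over $\mathbf{F}_q$. We use the following facts.
\begin{enumerate}[label=\arabic*)]
\item $A_d(q)$ is a polynomial in $q$. It is unchanged by reversing arrows, and by reflecting $d\ne\alpha_i$ at a vertex $i$ without loops. It is nonzero exactly when $d$ is a positive root, and is then monic of degree $1-\langle d,d\rangle$ (\cite{K}).
\item Its coefficients are nonnegative (\cite{HLR}).
\item If $Q$ has no loops, $A_d(0)$ is the multiplicity of $d$ in the Kac--Moody algebra of $Q$ (\cite{H}).
\end{enumerate}
Facts 2) and 3) are only used in Corollary \ref{ringel}.

\section{Reduction to trees}\label{reduction}

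\subsection{Coverings}\label{cover} Let $Q$ be connected. Its universal cover $\pi:\widetilde Q\to Q$ is a tree, and the group $\Gamma$ of deck transformations is free. A representation $N$ of $\widetilde Q$ pushes down to
$$(\pi_*N)_i\ =\ \bigoplus_{\pi(j)=i}N_j.$$
We need two results about this functor.
\begin{enumerate}[label=\arabic*)]
\item If $N$ and $N'$ are indecomposable, then $\pi_*N$ is indecomposable, and $\pi_*N\simeq\pi_*N'$ if and only if $N'$ is isomorphic to a $\Gamma$ translate of $N$ (Gabriel, \cite[3.5]{Ga}).
\item Summing over $\Gamma$ orbits of dimension vectors $e$ of $\widetilde Q$ with $\pi_*e=d$, we have
$$A_d(1)\ =\ \sum_e A_e(1)$$
(Franzen and Weist, \cite[Theorem 1.1 and section 8]{FW}).
\end{enumerate}

\begin{lem}\label{coverlem} If (\ref{kinser}) holds for every $e$ with $\pi_*e=d$, then it holds for $d$. If $d$ is lean, so is every such $e$.
\end{lem}
\begin{proof}
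Pushing down does not change the coefficient quiver. Thus 1) gives $t_d\ge\sum_e t_e$, and the first claim follows from 2).

Suppose an arrow of $\widetilde Q$ has $e\ge2$ at both ends. Its image has $d\ge2$ at both ends, hence $d=2$ at both ends because $d$ is lean. So $e=2$ at both ends.
\end{proof}

\subsection{Thin vertices} Suppose $Q$ is the union of two subquivers $Q'$ and $Q''$ which have one vertex $i$ and no arrows in common, and that $d_i=1$. Write $d'$ and $d''$ for the restrictions of $d$.

\begin{lem}\label{thinlem} We have $A_d=A_{d'}A_{d''}$ and $t_d\ge t_{d'}t_{d''}$.
\end{lem}
\begin{proof}
Work over any field $F$, and let $M'$ and $M''$ be the restrictions of $M$. An isomorphism over $Q'$ and one over $Q''$ can be rescaled to agree on the line $M_i$. So isomorphism classes of $M$ correspond to pairs of isomorphism classes $(M',M'')$.

If $M'$ or $M''$ decomposes, then one of the two summands vanishes at $i$, and its extension by zero is a summand of $M$. If both are indecomposable, an idempotent of $M$ restricts to $0$ or $1$ on each, and the two values agree at $i$. Thus $M$ is indecomposable if and only if both restrictions are. The same holds over $\overline F$, which gives the first claim. For the second, two trees joined at a vertex form a tree.
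\end{proof}

\section{Stars}\label{stars}

\subsection{} Let $Q$ be a star whose centre has dimension $r\ge1$, with $m$ thin sources and $n$ thin sinks as leaves, where $m+n\ge1$. Over a field $F$, a representation is a pair of maps
$$F^m\ \stackrel{a}{\longrightarrow}\ V\ \stackrel{b}{\longrightarrow}\ F^n,\qquad \dim V=r.$$
Isomorphism classes are the orbits of $\GL(V)\times T$, where $T=(F^\times)^{m+n}$ rescales the leaves. We will divide by $\GL(V)$ first and by $T$ afterwards.

\subsubsection{} Call $(a,b)$ \textit{reduced} if $\ker b\subseteq\im a$. This says exactly that the simple representation at the centre is not a direct summand, so every indecomposable is reduced. To a reduced pair attach
$$c\ =\ ba,\qquad K\ =\ \ker a,\qquad L\ =\ \im b.$$
Then $K\subseteq\ker c$ and $L\supseteq\im c$.

\begin{lem}\label{triple} Two reduced pairs have the same triple $(c,K,L)$ if and only if they differ by an isomorphism of their central spaces.
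\end{lem}
\begin{proof}
Let $(V,a,b)$ and $(V',a',b')$ have the same triple. Since $\ker a=\ker a'$, the rule $a(x)\mapsto a'(x)$ defines an isomorphism $g:\im a\to\im a'$. It satisfies $b'g=b$ because $ba=b'a'$.

The map $V/\im a\to L/\im c$ induced by $b$ is surjective. It is also injective, for if $bv=cx$ then $v-ax\in\ker b\subseteq\im a$. The same holds for $V'$. Now choose vectors of $L$ forming a basis modulo $\im c$, and lift them along $b$ and along $b'$. The lifts are bases of $V$ modulo $\im a$ and of $V'$ modulo $\im a'$. Matching them extends $g$ to an isomorphism with $ga=a'$ and $b'g=b$. The converse is clear.
\end{proof}

\subsection{Normal forms} We put coordinates on the set of triples, beginning with $c$.

\begin{lem}\label{gauss} Every $n\times m$ matrix $c$ has a unique expression
$$c\ =\ \ell_1\mu_1+\cdots+\ell_\rho\mu_\rho,$$
with columns $\ell_s$ and rows $\mu_s$, for which there are indices $j_1<\cdots<j_\rho$ and distinct indices $i_1,\dots,i_\rho$ such that
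\begin{enumerate}[label=\arabic*)]
\item the first nonzero entry of $\mu_s$ is in position $j_s$ and equals $1$,
\item the first nonzero entry of $\ell_s$ is in position $i_s$, and $\ell_s$ vanishes in positions $i_1,\dots,i_{s-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
In any such expression with $\rho\ge1$, the first nonzero column of $c$ is the $j_1$th, and it equals $\ell_1$. This determines $i_1$. The $i_1$th row of $c$ is a nonzero multiple of $\mu_1$, which determines $\mu_1$.

Conversely, if $c\neq0$, define $\ell_1$ and $\mu_1$ in this way. Then $c-\ell_1\mu_1$ vanishes in its first $j_1$ columns, in row $i_1$, and in every row where $c$ vanished. Existence and uniqueness follow by repeating this step.
\end{proof}

\subsubsection{} Let $J$ be the set of column indices other than the $j_s$, and $I$ the set of row indices other than the $i_s$. By triangularity the $\ell_s$ are a basis of $\im c$, and $F^I$ is a complement to $\im c$. Similarly $\ker c=\bigcap\ker\mu_s$ projects isomorphically onto $F^J$.

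Therefore subspaces $K\subseteq\ker c$ correspond bijectively to lists of nonzero rows $\nu_1,\dots,\nu_\sigma$ supported on $J$ and in reduced row echelon form. Subspaces $L\supseteq\im c$ correspond bijectively to lists of nonzero columns $\omega_1,\dots,\omega_\tau$ supported on $I$ and in reduced column echelon form. The correspondences are
$$K\ =\ \ker c\cap\bigcap_u\ker\nu_u,\qquad L\ =\ \im c\oplus\langle\omega_1,\dots,\omega_\tau\rangle.$$

\subsubsection{} Collect these rows and columns into matrices $\mu,\nu,\ell,\omega$, and set
\begin{equation}\label{normal}
V\ =\ F^\rho\oplus F^\sigma\oplus F^\tau,\qquad
a\ =\ \begin{pmatrix}\mu\\ \nu\\ 0\end{pmatrix},\qquad
b\ =\ \begin{pmatrix}\ell&0&\omega\end{pmatrix}.
\end{equation}
Here $\ker b=F^\sigma$ lies in $\im a=F^\rho\oplus F^\sigma$, so the pair is reduced, and its triple is $(c,K,L)$. We call it a \textbf{normal form}. By Lemma \ref{triple}, each $\GL(V)$ orbit of reduced pairs contains exactly one normal form, and for it $\rho+\sigma+\tau=r$.

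\subsubsection{} The \textit{pattern} of a normal form consists of the numbers $\rho,\sigma,\tau$ and the positions of the nonzero entries of $a$ and $b$. The set of possible patterns does not depend on $F$. We regard a pattern $G$ as a graph, namely the coefficient quiver of (\ref{normal}).

Each basis vector of $V$ has one distinguished edge whose entry is required to be $1$: the leading entry of the corresponding $\mu_s$, $\nu_u$ or $\omega_w$. Contracting these $r$ edges gives a graph $\overline G$ whose vertices are the $m+n$ leaves. The other nonzero entries are unconstrained, so
$$\{\text{normal forms with pattern }G\}\ =\ (F^\times)^{\{\text{edges of }\overline G\}}.$$
Note that $G$ and $\overline G$ have the same Betti numbers.

\begin{lem}\label{pattern} The pattern of a reduced pair depends only on its isomorphism class. The pair is absolutely indecomposable if and only if its pattern is connected. The isomorphism classes with a given connected pattern $G$ are in bijection with $(F^\times)^{b_1(G)}$.
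\end{lem}
\begin{proof}
Act on a normal form by $t\in T$, and rescale each basis vector of $V$ by the same factor as the leaf at the other end of its distinguished edge. The result is a normal form with the same pattern, in which the entry on an edge $x\to y$ of $\overline G$ has been multiplied by $t_y/t_x$. This describes the action of $T$ on $\GL(V)$ orbits, and proves the first claim.

If $\overline G$ is connected, we can use $T$ to make the entries on a fixed spanning tree equal to $1$. This determines $t$ up to a scalar, and scalars act trivially. The third claim follows.

A disconnected pattern gives a decomposition. Conversely, suppose the pair decomposes over $\overline F$ as $M'\oplus M''$ with both summands nonzero. As the pair is reduced, each summand is nonzero at some leaf. Let $t$ act by $1$ on the leaves of $M'$ and by some $z\ne0,1$ on those of $M''$. Then $t$ extends to an automorphism, so it fixes the $\GL(V)$ orbit and hence its normal form. Thus $t_x=t_y$ along every edge of $\overline G$, and $\overline G$ is disconnected.
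\end{proof}

\begin{prop}\label{starprop} For a star with thin leaves,
$$A_d(q)\ =\ \sum_{G\ \mathrm{connected}}(q-1)^{b_1(G)},$$
and (\ref{kinser}) holds.
\end{prop}
\begin{proof}
The formula is Lemma \ref{pattern} for $F=\mathbf{F}_q$. It shows that $A_d(1)$ is the number of patterns which are trees. By the same lemma for $F=k$, these give pairwise nonisomorphic indecomposable tree modules.
\end{proof}

\section{Vertices of dimension two}\label{two}

\subsection{Points on a line}\label{points} Let $a_n(q)$ be the number of $\PGL_2(\mathbf{F}_q)$ orbits of tuples $(x_1,\dots,x_n)$ in $\mathbf{P}^1(\mathbf{F}_q)$ which take at least three distinct values.

In such a tuple, let $x_j$ be the first entry different from $x_1$, and $x_l$ the first different from both $x_1$ and $x_j$. The orbit has a unique member with $(x_1,x_j,x_l)=(\infty,0,1)$. Its entries before $x_j$ are $\infty$, those between $x_j$ and $x_l$ are $0$ or $\infty$, and those after $x_l$ are arbitrary. Hence
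\begin{equation}\label{an}
a_n(q)\ =\ \sum_{1<j<l\le n}2^{\,l-j-1}(q+1)^{n-l}.
\end{equation}

\subsubsection{} Call a tuple in this normal form \textit{special} if its entries after $x_l$ are also $0$ or $\infty$. Over any field there are exactly $a_n(1)$ special tuples, and they lie in distinct orbits. A special tuple has just one entry outside $\{0,\infty\}$, and this entry is not the first.

\subsection{} Now let $Q$ be a tree whose thin vertices are leaves, and whose other vertices have dimension two and form a nonempty subtree $C$. In an indecomposable representation every arrow acts by a nonzero map.

Fix a set $B$ of arrows of $C$, and consider representations in which the arrows of $B$ and the arrows at thin vertices have rank one, while the remaining arrows are invertible. We say that these have \textit{type} $B$. The connected components of $C\setminus B$ will be called \textit{clusters}.

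\subsubsection{} The invertible arrows identify all the planes in a cluster $\gamma$. Each rank one arrow with an end in $\gamma$ marks a line in this plane: its image if it points into $\gamma$, and its kernel if it points out. Write $n_\gamma$ for the number of such arrows. After ordering them, we get a tuple $x^\gamma$ of $n_\gamma$ points of $\mathbf{P}^1$.

\begin{lem}\label{clusters} Over any field, isomorphism classes of type $B$ correspond bijectively to choices of a $\PGL_2$ orbit of tuples $x^\gamma$ for each cluster. A representation is absolutely indecomposable if and only if each $x^\gamma$ takes at least three distinct values.
\end{lem}
\begin{proof}
A rank one map is determined up to a scalar by its kernel and image. Contracting every cluster to a point leaves a tree whose edges are the rank one arrows. So these scalars can be changed independently by rescaling clusters and thin vertices. This proves the first claim.

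If each tuple takes three values, an endomorphism preserves three distinct lines in each cluster, so it is scalar there. All arrows are nonzero, so the scalars at all vertices agree. This remains true over any extension field.

Otherwise, the plane of some cluster is a sum of two lines $L_1\oplus L_2$ such that each marked line is $L_1$ or $L_2$. Every rank one arrow at this cluster then involves just one of the two summands. Assign to that summand the entire branch of $Q$ beyond the arrow. This decomposes the representation.
\end{proof}

\begin{prop}\label{twoprop} In this situation,
$$A_d(q)\ =\ \sum_B\ \prod_\gamma a_{n_\gamma}(q),$$
and (\ref{kinser}) holds.
\end{prop}
\begin{proof}
The formula follows from Lemma \ref{clusters}. To prove the inequality, fix $B$ and choose one cluster as the root. In every other cluster, order the marks so that the first belongs to the arrow leading towards the root. Now choose a special tuple for each cluster. By Lemma \ref{clusters} this gives $\prod_\gamma a_{n_\gamma}(1)$ pairwise nonisomorphic indecomposables over $k$. Since the type is an isomorphism invariant, it remains to show that these are tree modules.

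Represent the invertible arrows by identity matrices. The marks $0$ and $\infty$ are coordinate axes, so each is spanned by a vector, and cut out by a covector, with one nonzero coordinate. The mark $1$ needs two nonzero coordinates. An arrow in $B$ is the product of a vector and a covector. At its end further from the root it gives the first mark of a cluster, which is $\infty$. Thus a rank one arrow has two nonzero entries if it carries a mark $1$ and one otherwise, and no arrow carries two marks $1$.

Suppose $C$ has $v$ vertices, and there are $c$ clusters and $h$ thin vertices. Then there are $v-c$ invertible arrows and $c-1+h$ rank one arrows, of which $c$ carry a mark $1$. The number of nonzero entries is
$$2(v-c)+(c-1+h)+c\ =\ 2v+h-1\ =\ |d|-1,$$
and we conclude by section \ref{entries}.
\end{proof}

\section{Framed tubes}\label{tubes}

\subsection{} Let $Q^\circ$ be a quiver of type $\widetilde D$ or $\widetilde E$, in any orientation. Let $N$ be its number of vertices, $\delta$ its minimal imaginary root, and $o$ a vertex with $\delta_o=1$. Form $Q$ by adding a vertex $\infty$ and an arrow $\infty\to o$. The case of an arrow $o\to\infty$ follows by taking dual representations, which preserves both tree modules and regularity. Put
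$$P(z)\ =\ \prod_{i\ge1}(1-z^i)^{-1}.$$

\subsubsection{}\label{regular} We recall from \cite{DR} that $Q^\circ$ has three exceptional tubes, whose ranks satisfy
$$p_1+p_2+p_3\ =\ N+1.$$
Their simple regular representations $R_{x,t}$, for $x=1,2,3$ and $t\in\mathbf{Z}/p_x$, are exceptional, and there are no nonzero maps between distinct ones. They can be indexed so that the only nonzero extension groups among them are
$$\Ext^1(R_{x,t},R_{x,t+1})\ =\ k.$$
In each tube the dimension vectors of the $R_{x,t}$ add up to $\delta$. Every other simple regular representation has dimension $\delta$.

Since $\delta_o=1$, exactly one $R_{x,t}$ in each tube is nonzero at $o$. We take it to be $R_{x,0}$. Let $S$ be the simple representation at $\infty$. Then $\Ext^1(S,R_{x,0})=k$, and there are no other extensions, and no nonzero maps, between $S$ and the $R_{x,t}$.

\subsubsection{} Let $Q'$ be the quiver consisting of three oriented cycles, of lengths $p_1,p_2,p_3$, and a source $\infty$ with one arrow to the vertex $0$ of each cycle. The $R_{x,t}$ are tree modules by \cite{R2}. So Lemma \ref{substlem} gives an exact, fully faithful functor
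$$\Phi\ :\ \{\text{nilpotent representations of }Q'\}\ \longrightarrow\ \{\text{representations of }Q\}$$
which sends the simples to $S$ and the $R_{x,t}$, and sends tree modules to tree modules.

\subsection{Hook modules} Let $\lambda$ be a partition whose diagonal hooks have legs $l_1>\cdots>l_s\ge0$ and arms $m_1>\cdots>m_s\ge0$. The boxes of the $h$th hook have contents $-l_h,\dots,m_h$.

Consider the infinite line with arrows $t\to t+1$. Let $I_h$ be its representation with basis $e_{h,t}$ for $-l_h\le t\le m_h$, on which the arrows act by $e_{h,t}\mapsto e_{h,t+1}$, with $e_{h,m_h}\mapsto0$. Set
$$H_\lambda\ =\ I_1\oplus\cdots\oplus I_s,\qquad v_\lambda\ =\ e_{1,0}+\cdots+e_{s,0}.$$

\subsubsection{} Fix a lift of $\infty$ to the universal cover of $Q'$. It is joined to three infinite lines. Given partitions $\boldsymbol\lambda=(\lambda^1,\lambda^2,\lambda^3)$, put $H_{\lambda^x}$ on the $x$th line and $k$ at the chosen lift, with $1\in k$ mapping to $v_{\lambda^x}$. This defines a representation $H_{\boldsymbol\lambda}$ of the cover.

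\begin{lem}\label{hooks} The representations $\Phi(\pi_*H_{\boldsymbol\lambda})$ are pairwise nonisomorphic indecomposable tree modules.
\end{lem}
\begin{proof}
The coefficient quiver of $H_{\boldsymbol\lambda}$ consists of disjoint paths, each joined by one edge to the vertex over $\infty$. So it is a tree.

The image of a nonzero map $I_h\to I_{h'}$ is a quotient of $I_h$ and a subobject of $I_{h'}$. This forces $l_h\le l_{h'}$ and $m_{h'}\le m_h$, so $h=h'$. An endomorphism of $H_{\boldsymbol\lambda}$ therefore acts by a scalar on each interval. Since it respects the vectors $v_{\lambda^x}$, all these scalars equal the one over $\infty$. Hence $H_{\boldsymbol\lambda}$ is indecomposable.

A nontrivial deck transformation moves the chosen lift of $\infty$, and the intervals on the $x$th line determine $\lambda^x$. By section \ref{cover}, the $\pi_*H_{\boldsymbol\lambda}$ are pairwise nonisomorphic indecomposable tree modules. They are nilpotent, so we may apply $\Phi$.
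\end{proof}

\subsection{Counting}\label{cores} For a partition, let $\kappa\in\mathbf{N}^{\mathbf{Z}/p}$ record the number of boxes of each content modulo $p$. We use these standard facts about $p$-cores (\cite[section 2.7]{JK}, \cite{GKS}).
\begin{enumerate}[label=\arabic*)]
\item Each class in $\mathbf{Z}^{\mathbf{Z}/p}$ modulo $(1,\dots,1)$ contains the vector $\kappa$ of exactly one $p$-core.
\item This vector satisfies $\sum_t\kappa_t^2-\sum_t\kappa_t\kappa_{t+1}=\kappa_0$.
\item The number of partitions with vector $\kappa+m(1,\dots,1)$ is the coefficient $[z^m]P(z)^p$.
\end{enumerate}

\begin{prop}\label{tubeprop} Let $v$ be the dimension vector of a regular representation of $Q^\circ$, and suppose that $d=(v,1)$ is a root of $Q$. Writing $n=1-\langle d,d\rangle$, we have
$$t_d\ \ge\ [z^n]P(z)^{N+1}\ \ge\ [z^n]P(z)^N\ =\ A_d(1).$$
\end{prop}
\begin{proof}
By section \ref{regular}, $v$ is an integer combination of the dimension vectors of the $R_{x,t}$. By 1) we can write
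$$v\ =\ \sum_{x,t}\kappa^x_t\dim R_{x,t}\ +\ n'\delta,$$
where $\kappa^x$ comes from a $p_x$-core and $n'\in\mathbf{Z}$. Then $v_o=\sum_x\kappa_0^x+n'$. As $\delta$ lies in the radical of the symmetric form of $Q^\circ$, fact 2) gives $\langle v,v\rangle=\sum_x\kappa_0^x$. Therefore
$$\langle d,d\rangle\ =\ \langle v,v\rangle+1-v_o\ =\ 1-n',$$
and $n'=n$.

The module $\Phi(\pi_*H_{\boldsymbol\lambda})$ has dimension $d$ whenever $\lambda^x$ has content vector $\kappa^x+n_x(1,\dots,1)$ with $n_1+n_2+n_3=n$. By 3) the number of such triples is $[z^n]P(z)^{p_1+p_2+p_3}$. So Lemma \ref{hooks} gives the first inequality. The second holds because $P$ has nonnegative coefficients and constant term one.

It remains to compute $A_d(1)$. While $(d,\alpha_i)>0$ for some vertex $i$ of $Q^\circ$, reflect $d$ at $i$. This gives a smaller positive root with the same Kac polynomial and the same value of $n$, so the process stops. When it does, the integers
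$$c_i\ =\ -(d,\alpha_i)\ =\ \delta_{io}-(v,\alpha_i)$$
are nonnegative, where $\delta_{io}$ is the Kronecker symbol. They satisfy $\sum_i\delta_ic_i=1$. So $c_j=1$ for one vertex $j$, which has $\delta_j=1$, and the other $c_i$ vanish.

If $j\ne o$, then $v_o\delta-v$ would be an element of the root lattice of the Dynkin diagram $Q^\circ\setminus\{o\}$ equal to the minuscule fundamental weight at $j$. This is impossible. Hence $j=o$, so $v$ lies in the radical and $d=(n\delta,1)$.

For an indivisible root, $A_d(1)$ is the Euler characteristic of the corresponding smooth complex quiver variety (\cite{CV}). For $(n\delta,1)$ and a suitable stability condition, this variety is the Hilbert scheme of $n$ points on the minimal resolution of the Kleinian singularity of type $Q^\circ$ (\cite{Ku}). The resolution has Euler characteristic $N$, so the Hilbert scheme has Euler characteristic $[z^n]P(z)^N$ (\cite{GS}).
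\end{proof}

\section{The main theorem}\label{mainsect}

\subsection{} We now put the cases together.

\begin{theorem}\label{mainthm} We have $t_d\ge A_d(1)$ in the following cases.
\begin{enumerate}[label=\alph*)]
\item $Q$ is any quiver and $d$ is lean.
\item $Q$ is obtained from a quiver of type $\widetilde D$ or $\widetilde E$ by joining a new vertex $\infty$ to an extending vertex by one arrow, $d_\infty=1$, and the rest of $d$ is the dimension vector of a regular representation.
\end{enumerate}
\end{theorem}
\begin{proof}
If $d$ is not a root then $A_d=0$ and there is nothing to prove. Case b) is Proposition \ref{tubeprop}.

For a), Lemma \ref{coverlem} lets us assume that $Q$ is a finite tree and equals the support of $d$. By Lemma \ref{thinlem} and induction on the number of arrows, we may also assume that every thin vertex has valency at most one.

If $Q$ has one vertex, or if all its vertices are thin, then $t_d=A_d(1)=1$. Otherwise the vertices which are not thin form a nonempty subtree $C$. If $C$ is a single vertex, apply Proposition \ref{starprop}. If not, each vertex of $C$ lies on an arrow of $C$, so it has dimension two because $d$ is lean. Apply Proposition \ref{twoprop}.
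\end{proof}

\begin{cor}\label{ringel} Let $Q$ have no loops, and let $d$ be a positive root as in Theorem \ref{mainthm}. Then there is an indecomposable tree module of dimension $d$. If $d$ is imaginary, the number of these exceeds the multiplicity of $d$, and in particular is at least two.
\end{cor}
\begin{proof}
By section \ref{kacfacts}, $A_d$ is monic with nonnegative coefficients, and its constant term is the multiplicity of $d$. Its degree is positive when $d$ is imaginary.
\end{proof}

\section{Explicit computations}\label{explicit}

\subsection{Lines in a plane} For $n\ge4$ lines in a plane, $d=(2;1^n)$, we can compute both sides of (\ref{kinser}). Equation (\ref{an}) gives
$$A_d(1)\ =\ \sum_{j=2}^{n-1}(n-j)2^{\,n-j-1}\ =\ (n-3)2^{n-2}+1.$$

A tree module has $n+1$ nonzero entries, so exactly one line is not a coordinate axis. It is indecomposable when both axes occur among the other lines. Thus the indecomposable tree modules correspond to partitions of $\{1,\dots,n\}$ into three blocks, at least one of which is a singleton. There are $n(2^{n-2}-1)$ such partitions with a chosen singleton, and $\binom n2$ partitions have two singletons. Hence
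$$t_d\ =\ n(2^{n-2}-1)-\binom n2.$$
The inequality is strict, but the ratio of its two sides tends to one as $n\to\infty$.

\subsection{Non-Schur roots} Take a star with $m$ thin sources and $n$ thin sinks, and an integer $r$ with $2\le r<\min(m,n)$. Then
$$d\ =\ (m+n-r;\,1^{m+n})$$
is the reflection at the centre of the root $(r;1^{m+n})$. It is imaginary, with
$$1-\langle d,d\rangle\ =\ (r-1)(m+n-r-1).$$
For a general representation, $\ker b$ is nonzero and is not contained in the proper subspace $\im a$. So the general representation is decomposable, and $d$ is not a Schur root. These roots fall under case a).

\subsubsection{} For examples in case b), let $\kappa$ be the content vector of a $p_1$-core, and let $v=\sum_t\kappa_t\dim R_{1,t}+n\delta$ with $n\ge1$. By Lemma \ref{hooks}, $d=(v,1)$ is a root, and $\langle d,d\rangle=1-n\le0$. For $R=R_{1,1}$ we have
$$\langle \dim R,d\rangle\ =\ \kappa_1-\kappa_2,\qquad \langle d,\dim R\rangle\ =\ \kappa_1-\kappa_0.$$
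Both numbers are positive for infinitely many cores, by section \ref{cores}. Then $d$ is not Schur, because for two distinct Schur roots the two Euler forms are never both positive (\cite[Theorem 4.1]{Sc}).

\appendix

\section{Substitution of tree modules}\label{subst}

\subsection{} The following construction is Ringel's simplification \cite{R1}, applied to tree modules as in \cite{R2} and \cite{W3}. We include the argument because our quiver $Q'$ has oriented cycles.

Let $E_1,\dots,E_l$ be tree modules of $Q$, with fixed tree bases. Assume that $\End E_j=k$ and $\Ext^1(E_j,E_j)=0$, and that $\Hom(E_j,E_{j'})=0$ for $j\ne j'$. The group $\Ext^1(E_j,E_{j'})$ is a quotient of
$$\bigoplus_{a:i\to i'}\Hom_k\big((E_j)_i,(E_{j'})_{i'}\big).$$
So it has a basis represented by \textit{elementary} matrices, that is, by tuples of matrices with a single nonzero entry in all. Choose such a basis for every pair $(j,j')$. Let $Q'$ be the quiver with vertices $1,\dots,l$ and one arrow $\xi:j\to j'$ for each chosen element $\xi$.

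\subsubsection{} For a representation $X$ of $Q'$, put
$$\Phi(X)_i\ =\ \bigoplus_jX_j\otimes(E_j)_i,\qquad
\Phi(X)_a\ =\ \sum_j1\otimes(E_j)_a\ +\ \sum_\xi X_\xi\otimes\xi_a.$$
This is an exact functor. Recall that $X$ is \textit{nilpotent} if it is an iterated extension of the simple representations $S_j$ at the vertices.

\begin{lem}\label{substlem} The functor $\Phi$ is fully faithful on nilpotent representations, and sends tree modules to tree modules.
\end{lem}
\begin{proof}
We have $\Phi(S_j)=E_j$. By construction, $\Phi$ induces isomorphisms on $\Hom(S_j,S_{j'})$ and on $\Ext^1(S_j,S_{j'})$. Both categories of representations are hereditary, so a short exact sequence in either argument gives a six term exact sequence of $\Hom$ and $\Ext^1$ groups. By the five lemma and induction on length, $\Phi$ induces isomorphisms on $\Hom(X,Y)$ and $\Ext^1(X,Y)$ for all nilpotent $X$ and $Y$.

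Now let $X$ have a tree basis. In the tensor product basis, the coefficient quiver of $\Phi(X)$ is obtained from that of $X$ by replacing each vertex over $j$ with the tree of $E_j$, and each edge with a single edge between the two corresponding trees. The result is a tree.
\end{proof}

\end{document}
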